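# Near-Optimal Convex Restriction of Power Flow Feasible Sets on Meshed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex restriction is a convex set of power injections for which the AC power flow equations are guaranteed to have a solution within the operating limits. Existing restrictions for meshed networks give no bound on how much of the feasible set they discard. We construct one that does, for every network of PQ buses fed by a slack bus. Let $N$ measure the ratio of the strongest to the weakest short-circuit level, and let $2\varphi$ be the spread of the line impedance angles. After dilation by a factor $\rho$, our restriction contains every feasible load profile and every feasible set that is symmetric about a load profile. It even contains the corresponding part of the conic relaxation. The factor is $O(\sqrt{\log N})$ when all lines have the same R/X ratio, and $N^{\sin^2(\varphi/2)}$ times a power of $\log N$ in general. We prove that the first rate and the exponent of the second are optimal among all convex sets. Unless P = NP, they are also optimal among all polynomial-time algorithms for the associated optimal power flow problem.

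## I. Introduction

The injections that an AC network can carry form a non-convex set, and deciding feasibility is NP-hard [1], [2]. Convex relaxations enclose this set [3], and they are exact on radial networks under suitable conditions [4]. In general, however, a point of a relaxation need not be physically realizable. An operator who needs a guarantee must work inside the feasible set.

Inner approximations go back to Wu and Kumagai [5]. Bolognani and Zampieri [6] obtained a solvability certificate from a fixed point form of the equations. It was strengthened in [7], [8], and by Cui and Sun [9], whose condition dominates the earlier ones. Lee, Nguyen, Dvijotham and Turitsyn [10] combined Brouwer's theorem with concave envelopes to obtain closed-form convex restrictions that include operational constraints. Later work gives polyhedral restrictions [11], restrictions for radial networks [12], restrictions with device dynamics [13], and certificates for contingency screening [14].

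The size of these sets on meshed networks is assessed numerically, and a basic question remains. Can a tractable convex restriction be provably close to the feasible set on every network, and how close? To our knowledge no such guarantee is known. The approximation algorithms that we know for optimal power flow (OPF) allow constraint violations on networks of small treewidth [15], or treat radial networks through a simplified model [16].

This paper answers the question for networks of PQ buses with fixed sources, the model of [6], [7], [9]. The topology is arbitrary and the lines may have different R/X ratios. The results are as follows.

1. We give an explicit second-order cone restriction that is within a factor $\rho$ of the conic relaxation, on loads and on symmetric sets (Theorems 1 and 2). For fixed operating limits,
$$\rho=O(\sqrt{\log N})\ \text{ if }\varphi=0,\qquad \rho=N^{\sin^2(\varphi/2)+o(1)}\ \text{ if }\varphi>0 .$$
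The exponent is below $0.15$ for all resistive-inductive networks. The bound involves neither the number of buses nor the number of cycles. In comparison, the certificate of [9] can lose a factor of nearly $n$ on a uniform feeder with $n$ buses.
2. The restriction gives an approximation algorithm for OPF whose output is exactly feasible, and an approximation algorithm for robust feasibility margins (Corollaries 1 and 2).
3. No convex set has a better rate, and no polynomial-time OPF algorithm has one unless P = NP (Theorem 3).

Dilations are taken about the no-load point. We also show that no comparable guarantee is possible with PV buses or with unlimited reactive support.

The contraction argument we use is that of [6], [7]. What changes is the norm, which measures a flow by the voltage drop that its losses cause. It is a network analogue of the Carleson measure norm of Koch and Tataru [17]. The key estimate tests the network equation against a power of the Green function, a device familiar from Hardy inequalities [18]. The admissible powers obey a sector condition of the type found in [19], [20]. Our lower bounds build on two known effects: passive networks can amplify voltage [21], and cycles can defeat linearized feasibility tests [22].

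Section II sets up the problem. Section III derives the restriction, and Section IV bounds its conservativeness from above and below. Section V concludes. The Appendix constructs the extremal networks.

## II. Convex Restriction on Meshed Networks: Formulation and Preliminaries

### A. Power Flow Equation and Operational Constraints

Consider a connected network with buses $0,1,\dots,n$. Bus $0$ is the slack bus, with $V_0=1$. Every other bus has a prescribed injection $p_i+jq_i$.

**Assumption 1.** The line admittances lie in a sector of half-angle $\varphi<\pi/2$ around some direction $e^{j\psi}$.

Lines with nonnegative resistance and reactance satisfy this with $\varphi\le\pi/4$. A common R/X ratio corresponds to $\varphi=0$. After multiplication by $e^{-j\psi}$, the admittances take the form
$$y_{ik}=c_{ik}(1+j\tau_{ik}),\qquad c_{ik}>0,\qquad |\tau_{ik}|\le\tau:=\tan\varphi .$$
With $s_i=e^{-j\psi}(p_i-jq_i)$, the power flow equations are
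$$\bar V_i\sum_k y_{ik}(V_i-V_k)=s_i,\qquad i=1,\dots,n. \tag{1}$$
As in [10], we write $V_i=v_ie^{j\theta_i}$ with real angles and $\theta_0=0$, and impose
$$|v_i-1|\le\delta\ \text{ at every bus},\qquad |\theta_i-\theta_k|\le\gamma\ \text{ on every line}. \tag{2}$$

**Assumption 2.** $0<\delta\le 1/10$ and $\pi/6\le\gamma\le\pi/2$.

**Definition 1.** The *feasible set* $\mathcal F$ consists of all $s\in\mathbb C^n$ for which (1) and (2) have a solution. A *convex restriction* is a convex subset of $\mathcal F$.

**Remark 1.** Shunts, real tap ratios and several fixed sources can be removed by normalizing with the no-load voltage $E$, as in [7]. Let $Y^{\rm bus}$ be the symmetric bus admittance matrix, and suppose $E$ has no zero entry. Then $V_i/E_i$ satisfies equations of the form (1), with line admittances $-Y^{\rm bus}_{ik}E_iE_k$, rotated injections, and the sources merged into one bus. Assumption 1 and the limits (2) then refer to these normalized quantities.

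### B. Network Parameters and the Conic Relaxation

Let $L$ and $Y$ be the Laplacians with weights $c_{ik}$ and $y_{ik}$, with the slack row and column deleted. Both are invertible, because $\operatorname{Re}(u^*Yu)=u^*Lu$. Put $G=L^{-1}$ and $Z=Y^{-1}$. The maximum principle gives $0\le G_{xi}\le G_{xx}$. Since $L\mathbf 1=(c_{0k})_k$, we also have
$$\sum_k c_{0k}G_{ki}=1\qquad\text{for all } i\ge1. \tag{3}$$
Define
$$d=\sum_k c_{0k},\qquad N=d\max_xG_{xx}\ge1,\qquad \Lambda=1+\ln N,\qquad \beta=\sin^2(\varphi/2).$$
Here $G_{xx}$ is the effective resistance from bus $x$ to the slack bus under the weights $c$. Thus $N$ compares the admittance at the substation with the short-circuit level of the weakest bus. If the ratios between line impedances are polynomial in $n$, then $\Lambda=O(\log n)$.

The conic relaxation $\mathcal R$ of [3] replaces $v_i^2$ by $m_i$ and $\bar V_iV_k$ by $W_{ik}=\bar W_{ki}$. It consists of all $s$ for which
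$$s_i=\sum_ky_{ik}(m_i-W_{ik}),\quad |W_{ik}|^2\le m_im_k,\quad (1-\delta)^2\le m_i\le(1+\delta)^2,\quad m_0=1 \tag{4}$$
has a solution. It contains $\mathcal F$ and the semidefinite relaxation.

**Definition 2.** The *linearized voltage rise* of $s$ is $\sigma(s)=\max_x(G\operatorname{Re}s)_x$. The *benchmark set* is
$$\mathcal T=\{s\in\mathcal R:\ \sigma((s+s')/2)\le\delta\ \text{ for some }s'\in\mathcal R\}.$$

**Remark 2.** Taking $s'=0$ shows that $\mathcal T$ contains every $s\in\mathcal R$ with $\sigma(s)\le2\delta$. A linearized upper voltage limit of this kind also appears in [4]. In a resistive-inductive network, every load profile ($p,q\le0$) has $\sigma(s)\le0$. The set $\mathcal T$ also contains every subset of $\mathcal F$ that is symmetric about a point $s^0$ with $\sigma(s^0)\le\delta$. This covers $\mathcal F\cap(-\mathcal F)$, and every feasible box or ellipsoid centered at a load profile.

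### C. Fixed Point Representation

Vectors of the form $Zs$ or $Gs$ are extended by zero at the slack bus. A nowhere vanishing $V=1+w$ solves (1) if and only if
$$w=\Phi(w):=Z\Big(\frac{s}{1+\bar w}\Big), \tag{5}$$
where products and quotients are entrywise.

## III. Derivation of the Convex Restriction

### A. Norms on Flows, Injections and Voltages

A *flow* is a complex function on the lines with $f_{ik}=-f_{ki}$. Write $(\operatorname{div}f)_i=\sum_kc_{ik}f_{ik}$ for $i\ge1$, and $(\nabla u)_{ik}=u_i-u_k$. For a flow $f$, an injection $s$ and a bus vector $w$, define
$$\|f\|^2=\max_x\sum_{i\ge1}G_{xi}\sum_kc_{ik}|f_{ik}|^2,\qquad \|s\|_*=\min_{\operatorname{div}f=s}\|f\|,\qquad \|w\|_X=\|w\|_\infty+\frac{\|\nabla w\|}{\sqrt2}.$$
The norm $\|s\|_*$ is small when generation and load cancel locally.

**Lemma 1.** For all injections $\mu,s$ and all bus vectors $w,\tilde w$,
$$\|\mu\|_*\le\sqrt2\,\big\|G|\mu|\big\|_\infty,\qquad \|sw\|_*\le\|s\|_*\|w\|_X,\qquad \|w\tilde w\|_X\le\|w\|_X\|\tilde w\|_X .$$

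*Proof.* Let $u=G\mu$, so that $\operatorname{div}\nabla u=\mu$. We have
$$\sum_kc_{ik}|u_i-u_k|^2=2\operatorname{Re}(\bar u_i\mu_i)-(L|u|^2)_i .$$
Applying $G$ gives $\|\nabla u\|^2\le2\|u\|_\infty\|G|\mu|\|_\infty\le 2\|G|\mu|\|_\infty^2$, which proves the first claim.

If $s=\operatorname{div}f$, then
$$s_iw_i=\sum_kc_{ik}f_{ik}\frac{w_i+w_k}2+\mu_i,\qquad \mu_i=\frac12\sum_kc_{ik}f_{ik}(w_i-w_k).$$
The first term is the divergence of a flow of norm at most $\|f\|\|w\|_\infty$. Cauchy–Schwarz gives $G|\mu|\le\frac12\|f\|\|\nabla w\|$, so the second claim follows from the first.

The third claim follows from $\|\nabla(w\tilde w)\|\le\|w\|_\infty\|\nabla\tilde w\|+\|\tilde w\|_\infty\|\nabla w\|$. ∎

### B. Weighted Estimates for the Impedance Matrix

Regard each line $\{i,k\}$ as an interval of length one, oriented from $k$ to $i$. Extend bus vectors linearly along it, so that $u'=u_i-u_k$, and give a flow the constant value $f_{ik}$. Let $\int$ denote the sum over all lines of $c_{ik}$ times the integral along the line. If $\chi$ is continuous, smooth on each line and zero at the slack bus, then
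$$\int f\chi'=\sum_{i\ge1}(\operatorname{div}f)_i\,\chi_i. \tag{6}$$

Fix a bus $x\ge1$. Let $g$ be column $x$ of $G$, and put $h=1+dg$. Then $1\le h\le2N$, and
$$\int h'\chi'=d\,\chi_x. \tag{7}$$
Note also that $\|f\|^2$ is the maximum over $x$ of $2\int g|f|^2$.

**Lemma 2.** Every flow $f$ satisfies
$$\int h|f|^2\le\tfrac32d\|f\|^2,\qquad \|G\operatorname{div}f\|_\infty\le\sqrt{3\Lambda/2}\,\|f\| .$$

*Proof.* By (3), $\int|f|^2\le\sum_{i\ge1}\sum_kc_{ik}|f_{ik}|^2\le d\|f\|^2$. Adding $d\int g|f|^2\le\frac d2\|f\|^2$ gives the first bound.

Taking $\chi=\ln h$ in (7) gives $\int h'^2/h\le d\ln(2N)\le d\Lambda$. By (6), $(G\operatorname{div}f)_x=d^{-1}\int fh'$. Cauchy–Schwarz with weight $h$ now gives the second bound. ∎

The matrix $Z$ obeys no maximum principle when $\varphi>0$. The next lemma bounds the resulting amplification, and it is the source of the exponent $\beta$.

**Lemma 3.** For every $s$,
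$$\|Zs\|_X\le\kappa\|s\|_*,\qquad \kappa:=21\,N^\beta\sqrt\Lambda\,(1+\tau\sqrt\Lambda).$$

*Proof.* Let $u=Zs$ and $s=\operatorname{div}f$. Fix $x$, and set
$$\alpha=\sqrt{1-1/\Lambda}\,\cos\varphi,\qquad b=\frac{1-\alpha}2\le\beta+\frac1{2\Lambda}.$$
Since $\beta<1/2$ and $\ln(2N)\le\Lambda$, we have $h^b\le\sqrt{2e}\,N^\beta$.

Write $u=h^bz$ and $\eta=h'/h$, and use the test function $\chi=h^{1-b}z$. By (6),
$$\int(1+j\tau_{ik})\,u'\bar\chi'=\int f\bar\chi'. \tag{8}$$
Here $u'=h^b(z'+b\eta z)$ and $\chi'=h^{1-b}(z'+(1-b)\eta z)$. Therefore
$$u'\bar\chi'=h|z'|^2+\frac{1-\alpha^2}4h\eta^2|z|^2+\frac12h'(|z|^2)'+j\alpha h\eta\operatorname{Im}(z'\bar z).$$
Put $I_1^2=\int h|z'|^2$, $I_2^2=\int h\eta^2|z|^2$ and $I_f^2=\int h|f|^2$. Take real parts in (8), apply (7) to $|z|^2$, and use $h^{1-b}\le h$. This gives
$$I_1^2-\tau\alpha I_1I_2+\frac{1-\alpha^2}4I_2^2+\frac d2|z_x|^2\le I_f\big(I_1+(1-b)I_2\big). \tag{9}$$

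Our choice of $\alpha$ makes $1-\alpha^2-\tau^2\alpha^2=1/\Lambda$. So the first three terms of (9) sum to $J^2:=J_1^2+J_2^2$, where
$$J_1=I_1-\frac{\tau\alpha}2I_2,\qquad J_2=\frac{I_2}{2\sqrt\Lambda}.$$
Since $\alpha+\tau\alpha\le\sqrt2$,
$$I_1+(1-b)I_2=J_1+(1+\alpha+\tau\alpha)\sqrt\Lambda\,J_2\le\sqrt{7\Lambda}\,J .$$
Thus (9) reads $J^2+\frac d2|z_x|^2\le\sqrt{7\Lambda}\,I_fJ$. It follows that $J^2\le7\Lambda I_f^2$ and $d|z_x|^2\le\frac72\Lambda I_f^2$. By Lemma 2,
$$|u_x|\le\sqrt{2e}\,N^\beta\sqrt{21\Lambda/4}\;\|f\|. \tag{10}$$

Next, $1-\alpha+\tau\alpha\le2\tau+1/\Lambda$, so
$$I_1+bI_2=J_1+(1-\alpha+\tau\alpha)\sqrt\Lambda\,J_2\le2(1+\tau\sqrt\Lambda)J .$$
Using $g\le h/d$ and Lemma 2 again,
$$\int g|u'|^2\le\frac{2eN^{2\beta}}d(I_1+bI_2)^2\le2eN^{2\beta}\cdot42\,\Lambda(1+\tau\sqrt\Lambda)^2\|f\|^2. \tag{11}$$
The maximum over $x$ of the left side of (11) is $\|\nabla u\|^2/2$. Combining (10) and (11) proves the lemma, because $\sqrt{2e}\,(\sqrt{21/4}+\sqrt{42})<21$. ∎

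### C. Self-Mapping and the Restriction

**Definition 3.** Let $\mathcal K$ be the set of all $s$ for which there are a flow $f$ and a number $r\ge0$ with
$$\operatorname{div}f=s,\qquad \kappa\|f\|\le r(1-r),\qquad \|\operatorname{Re}Zs\|_\infty+\tfrac32r^2\le\delta. \tag{12}$$

These conditions can be written with $O(n)$ linear and second-order cone constraints. In particular, $\mathcal K$ is convex.

**Theorem 1 (Convex Restriction).** $\mathcal K\subseteq\mathcal F$. For each $s\in\mathcal K$, the voltage profile satisfying (1) and (2) is unique, and iterating (5) from $w=0$ converges to it geometrically.

*Proof.* By (12), $r\le\sqrt{1/15}<\sin(\pi/12)$ and $\xi:=\kappa\|s\|_*\le r(1-r)<1/5$. We work with vectors $w$ that vanish at the slack bus.

If $\|w\|_X<1$, Lemma 1 and the geometric series give $\|(1+\bar w)^{-1}\|_X\le(1-\|w\|_X)^{-1}$. By Lemmas 1 and 3, $\Phi$ therefore maps the ball $\|w\|_X\le r$ into itself. On the ball of radius $1/2$, its Lipschitz constant is at most $4\xi<1$. Hence $\Phi$ has exactly one fixed point $w$ in the larger ball. This point lies in the smaller ball and is the limit of the iteration.

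With $u=Zs$,
$$\|w-u\|_X=\Big\|Z\Big(\frac{s\bar w}{1+\bar w}\Big)\Big\|_X\le\frac{\xi r}{1-r}\le r^2 .$$
Since $\operatorname{Re}w_i\le|1+w_i|-1\le\operatorname{Re}w_i+\frac12|w_i|^2$, we get $|v_i-1|\le|\operatorname{Re}u_i|+\frac32r^2\le\delta$. Also $|\theta_i|\le\arcsin r<\pi/12$, so the angle limits hold.

Finally, let $V=1+w$ be any solution with all $v_i\ge0.9$. Then $\|1/\bar V\|_X\le1/0.9+\|w\|_X/0.81$. By (5), $\|w\|_X\le\frac15(1/0.9+\|w\|_X/0.81)$. This forces $\|w\|_X<1/2$, so $w$ is the fixed point found above. ∎

**Remark 3.** The certificates of [7]–[9] sum absolute values of injections. Consider a path of $n$ unit lines, with $n$ even and $s_i=(-1)^ija$ for some $a>0$. The condition of [9] requires
$$\max_i\sum_k|Z_{ik}s_k|-\|Zs\|_\infty\le1,$$
which here means $a\le2/n^2$. On the other hand, $\operatorname{Re}Zs=0$, and the flow is nonzero only on alternate lines, so $\|s\|_*\le an$. Thus $\mathcal K$ certifies values of $a$ up to order $\sqrt\delta/(n\sqrt{\log n})$.

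## IV. Conservativeness of the Convex Restriction

### A. Comparison with the Conic Relaxation

We now show that the voltage limits themselves force $\|s\|_*$ to be small.

**Theorem 2 (Approximation Guarantee).** There is an absolute constant $C$ such that, on every network satisfying Assumptions 1 and 2,
$$\mathcal K\subseteq\mathcal F\subseteq\mathcal R\quad\text{and}\quad\mathcal T\subseteq\rho\,\mathcal K,\qquad \rho=C\,N^{\beta}\sqrt\Lambda\,\Big(1+\tau\sqrt{\Lambda/\delta}\Big)^5 .$$
In particular, $\rho=O(\sqrt\Lambda)$, uniformly in $\delta$, whenever $\tan\varphi\le\sqrt{\delta/\Lambda}$.

*Proof.* Only $\mathcal T\subseteq\rho\mathcal K$ needs proof. Put $a=\tau\sqrt\Lambda$ and $A=1+a/\sqrt\delta$. Then $a\le\sqrt\delta A$ and $\sec\varphi\le A$. All implied constants are absolute.

*Step 1: losses in the relaxation.* Let $s\in\mathcal R$, with $(m,W)$ as in (4). Define
$$\ell_{ik}=m_i+m_k-2\operatorname{Re}W_{ik}\ge0,\qquad P_{ik}=-\operatorname{Im}W_{ik},\qquad f_{ik}=\tfrac12(m_i-m_k)+jP_{ik}.$$
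Then $P$ and $f$ are flows, and
$$s_i=\sum_ky_{ik}\big(f_{ik}+\tfrac12\ell_{ik}\big). \tag{13}$$
The cone constraint in (4) is equivalent to $|f_{ik}|^2\le\frac12(m_i+m_k)\ell_{ik}-\frac14\ell_{ik}^2$. Set $\Gamma_i=\sum_kc_{ik}\ell_{ik}$ and $M^2=\|G\Gamma\|_\infty$. It follows that $\|P\|\le\|f\|\le1.1M$.

Taking real parts in (13) and applying $G$ gives
$$2G\operatorname{Re}s=(m-1)+G\Gamma-2G\operatorname{div}(\tau_{ik}P_{ik}).$$
By Lemma 2 and the voltage limits,
$$\|2G\operatorname{Re}s-G\Gamma\|_\infty\le2.1\,\delta+2.7\,aM. \tag{14}$$

*Step 2: the losses are small on $\mathcal T$.* Let $s\in\mathcal T$, with partner $s'$ as in Definition 2. Define $\Gamma'$ and $M'$ from $s'$, and let $\hat M=\max(M,M')$. Adding (14) for $s$ and $s'$ gives, at every bus,
$$G\Gamma+G\Gamma'\le4\delta+4.2\,\delta+5.4\,a\hat M .$$
Both terms on the left are nonnegative, so $\hat M^2\le8.2\,\delta+5.4\,a\hat M$. Hence $M\le6\sqrt\delta A$, and (14) gives $\|G\operatorname{Re}s\|_\infty=O(\delta A^2)$.

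*Step 3: the constraints (12).* By (13) and the first claim of Lemma 1,
$$\|s\|_*\le\sec\varphi\,\big(1.1M+M^2/\sqrt2\big)=O(\sqrt\delta A^3).$$
Let $u=Zs$. The real part of $Yu=s$ gives
$$\operatorname{Re}u=G\operatorname{Re}s+G\operatorname{div}(\tau_{ik}\operatorname{Im}\nabla u).$$
Lemmas 2 and 3 then give
$$\|\operatorname{Re}u\|_\infty\le O(\delta A^2)+\sqrt3\,a\kappa\|s\|_*=O(\kappa\delta A^4).$$
Since $\kappa\le21N^\beta\sqrt\Lambda\,A$, a large enough $C$ ensures
$$\kappa\|s/\rho\|_*\le0.4\sqrt\delta,\qquad\|\operatorname{Re}Z(s/\rho)\|_\infty\le\delta/2. \tag{15}$$
These inequalities imply (12) for $s/\rho$, with $r=\sqrt{\delta/3}$. ∎

### B. Optimal Power Flow and Robust Margins

Let $\mathcal U$ be a polytope of admissible dispatches with $0\in\mathcal U$ and $\sigma\le2\delta$ on $\mathcal U$. Curtailable loads in a resistive-inductive network are an example. For a real linear utility $U$, consider
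$$\max\{U(s):\ s\in\mathcal U\cap\mathcal F\}. \tag{16}$$

**Corollary 1.** Maximizing $U$ over $\mathcal U\cap\mathcal K$ is a second-order cone program. Its solution is feasible for (16). Its value is at least $1/\rho$ times the maximum over $\mathcal U\cap\mathcal R$, and hence at least $1/\rho$ times the optimum of (16).

*Proof.* If $s\in\mathcal U\cap\mathcal R$, then $s\in\mathcal T$. So $s/\rho\in\mathcal U\cap\mathcal K\subseteq\mathcal F$. ∎

**Corollary 2.** Let $\mathcal B$ be a linear image of a Euclidean ball or a cube centered at $0$, and let $t^*=\sup\{t:t\mathcal B\subseteq\mathcal F\}$. One can compute in polynomial time a number $t\ge t^*/O(\rho\sqrt\Lambda)$ with $t\mathcal B\subseteq\mathcal F$.

*Proof.* Consider the set
$$\mathcal K'=\{s:\ \kappa\|\nabla Gs\|\le0.4\sqrt\delta,\ \|\operatorname{Re}Zs\|_\infty\le\delta/2\}\subseteq\mathcal K .$$
Lemma 3, applied to the real admittances $c_{ik}$, gives $\|\nabla Gs\|\le30\sqrt\Lambda\|s\|_*$. By (15), $\mathcal T\subseteq30\sqrt\Lambda\,\rho\,\mathcal K'$. Moreover, $t\mathcal B\subseteq\mathcal T$ for all $0\le t<t^*$.

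To find the largest $t$ with $t\mathcal B\subseteq\mathcal K'$, we maximize $n$ linear forms and $n$ positive semidefinite quadratic forms over the ball or cube. On a ball, the quadratic problems are eigenvalue problems. On a cube, Nesterov's theorem [23] states that the semidefinite relaxation overestimates the maximum of such a form by a factor of at most $\pi/2$. ∎

### C. Matching Lower Bounds

The lower bounds come from networks on which a feasible injection becomes infeasible when it is scaled down.

**Lemma 4.** Fix $\delta$, $\gamma$ and $\varphi$. If $\varphi>0$, also fix $\beta'\in(0,\beta)$. For every large integer $\nu$ there are a network satisfying Assumption 1, an injection $s^*$ and a threshold $t_\nu$ with the following properties.

1. The network has $O(\nu)$ buses, and its data and $s^*$ are rational and computable in time polynomial in $\nu$.
2. $\operatorname{Re}s^*=0$, and both $s^*$ and $-s^*$ are feasible.
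3. If $0\le t\le1$ and $ts^*\in\mathcal F$, then $t\le t_\nu$ or $t\ge3/4$.
4. If $\varphi=0$, then $N\le16^\nu$ and $t_\nu=O(\nu^{-1/2})$. If $\varphi>0$, then $N=O(\lambda^\nu)$ and $t_\nu=O(\lambda^{-\beta'\nu})$ for a constant $\lambda>1$.

The proof is given in the Appendix.

**Theorem 3 (Optimality).** Fix $\delta$, $\gamma$, $\varphi$ and $\varepsilon>0$. Let $\rho_*=c\sqrt{\ln N}$ if $\varphi=0$, where $c=c(\delta,\gamma)>0$ is small enough. Let $\rho_*=N^{\beta-\varepsilon}$ if $\varphi>0$.

1. There are networks with arbitrarily large $N$ on which no convex restriction $\mathcal C$ containing $0$ satisfies $\mathcal F\cap(-\mathcal F)\subseteq\rho_*\mathcal C$.
2. It is NP-hard to approximate (16) within the factor $\rho_*$.

*Proof.* If $\varphi>0$, choose $\beta'>\beta-\varepsilon$ in Lemma 4.

For the first claim, take the network of Lemma 4 and suppose $s^*\in\rho_*\mathcal C$. The segment from $0$ to $s^*/\rho_*$ then lies in $\mathcal F$. It cannot cross the interval $(t_\nu,3/4)$, so $\rho_*\ge1/t_\nu$. For large $\nu$ this contradicts property 4. Since $t_\nu\to0$, Theorem 2 shows that $N\to\infty$ along these networks.

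For the second claim, we reduce from positive 1-in-3 SAT, which is NP-complete [24]. Given $n_1$ variables, take $n_1$ copies of the network and identify their slack buses. The copies do not interact, and $N$ is multiplied by $n_1$. Inject $x_is^*$ into copy $i$. Define $\mathcal U$ by $0\le x_i\le1$, $t\le1$, and
$$x_i+x_k+x_l=t\quad\text{for every clause }\{i,k,l\}.$$
The utility is $t$, which is linear in the injections. Note that $0\in\mathcal U$ and $\sigma=0$ on $\mathcal U$.

A satisfying assignment gives a feasible point with $t=1$. Conversely, consider a feasible point with $t>3t_\nu$. Each clause has a variable larger than $t_\nu$, hence at least $3/4$. It has only one such variable, because $t\le1$. These variables form a satisfying assignment. So it is NP-hard to distinguish optimum $1$ from optimum at most $3t_\nu$.

Take $\nu=\lceil K\ln n_1\rceil$ for a large constant $K$. If $\varphi=0$, the combined network has $\ln N=O(\nu)$. If $\varphi>0$, it has $N=O(\lambda^\nu e^{\nu/K})$. In both cases $1/(3t_\nu)>\rho_*$ for large $n_1$. ∎

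Two features of the model are essential. The next remarks show what happens without them.

**Remark 4 (Reactive support).** The condition on $\sigma$ in Definition 2 cannot be dropped. On a path of $n$ unit lines we have $N=n$. Let $s\in\mathcal F$ be the injection produced by $V_k=e^{jk\gamma}$, so that $\operatorname{Re}s_i\ge1-\cos\gamma$.

In a feasible solution for $ts$, the imaginary part of (1) makes every line angle $O(t)$. For $t$ below a constant $t_0$, the real part then gives $L(v-1)\ge c_1t$ with a constant $c_1>0$. Hence $v_n-1\ge c_1tn^2/2$, and $ts$ is infeasible for $C_1/n^2\le t\le t_0$ with a constant $C_1$. A convex restriction containing $0$ therefore misses $s$ by a factor of order $N^2$.

**Remark 5 (PV buses).** Take a lossless ring whose voltage magnitudes are all held at one. Let it consist of $3\nu$ unit lines and one closing line of susceptance $1/\nu$, so that $N=O(\nu)$. Give the first $\nu$ lines the angle $\gamma$ and the next $2\nu$ lines the angle $-\gamma/2$. The resulting active injection and its negative are both feasible.

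Scaling this injection by a small $t$ scales the sine of each of these $3\nu$ angles by $t$, up to an error $O(1/\nu)$. The angles then sum to
$$\nu t\big(\sin\gamma-2\sin(\gamma/2)\big)+O(\nu t^3+1).$$
This violates the limit on the closing line for $C_1/\nu\le t\le t_0$, with constants $C_1$ and $t_0$. With PV buses, the factor is therefore at least of order $N$, even when $\varphi=0$.

## V. Conclusion

We have determined how conservative a convex restriction must be on meshed networks of PQ buses. Measured against the benchmark set, the optimal worst-case factor is $\Theta(\sqrt{\log N})$ for a common R/X ratio and $N^{\sin^2(\varphi/2)+o(1)}$ in general. One explicit conic restriction attains these rates. Unless P = NP, they are also the best approximation ratios for the OPF problem (16).

The results concern rates. The absolute constants are large, and we make no claim about numerical performance on test feeders. We have not determined the power of $\log N$ for $\varphi>0$. Guarantees for dilations about a heavily loaded base point, or under individual thermal limits, also remain open.

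## Appendix: Proof of Lemma 4

### A. Common R/X Ratio

*Construction.* Take buses $0,\dots,2\nu$. Line $i\le2\nu$ joins buses $i-1$ and $i$, and has real admittance $c_i=4^{-i}$. Line $2\nu+1$ closes the ring from bus $2\nu$ to bus $0$, with $c_{2\nu+1}=c_{2\nu}/\nu^2$. Then $G_{ii}\le\frac43\,4^i$ and $d\le1/2$, so $N\le16^\nu$.

Fix a small constant $\mu_0\le\delta/3$. Choose $\vartheta>0$ such that $e^{j\vartheta}$ is rational, of $O(\log\nu)$ bits, and $\mu:=\nu\vartheta^2\in[\mu_0/2,\mu_0]$. Below, implied constants are absolute, and $\nu$ is large in terms of $\mu_0$.

Put $z_i=1$ for $i\le\nu$ and $z_i=-1$ for $\nu<i\le2\nu$. Set $\theta_i^*-\theta^*_{i-1}=z_i\vartheta$, so that $\theta^*_{2\nu}=0$. Let $v^*$, with $v_0^*=1$, solve the diagonally dominant linear system
$$\sum_kc_{ik}\big(v_i^*-v_k^*\cos(\theta_i^*-\theta_k^*)\big)=0,\qquad i\ge1 .$$
The maximum principle gives $0\le v^*\le1$. Hence $(L(1-v^*))_i\le\vartheta^2c_i$, and applying $G$ gives $1-v^*\le3\mu\le\delta$. Define $s^*$ from these voltages by (1). Then $s^*\in\mathcal F$ and $\operatorname{Re}s^*=0$. The conjugate voltages show that $-s^*\in\mathcal F$.

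*Feasible multiples.* Let $V$ be feasible for $ts^*$, with $0\le t\le1$. On line $i$ define
$$\alpha_i=\theta_i-\theta_{i-1},\quad P_i=v_{i-1}v_i\sin\alpha_i,\quad \ell_i=|V_i-V_{i-1}|^2,\quad \Delta_i=v_{i-1}^2-v_i^2 .$$
Starred symbols refer to the solution constructed above.

The imaginary part of (1) says that $c_i(P_i-tP_i^*)$ is the same on all lines. Its value on the closing line gives
$$P_i=tP_i^*+O(\nu^{-2}),\qquad i\le2\nu. \tag{17}$$
The real part says that $\Delta_i=\ell_i+(c_{i+1}/c_i)(\Delta_{i+1}+\ell_{i+1})$. Therefore
$$\Delta_i=\ell_i+2\sum_{i<k\le2\nu}4^{i-k}\ell_k+O(\nu^{-2}). \tag{18}$$
We also have the identity
$$\ell_i=(v_i-v_{i-1})^2+\frac{2P_i^2}{v_{i-1}v_i(1+\cos\alpha_i)}. \tag{19}$$

By (2) and (17), the first term in (19) is at most $|\Delta_i|/10$, and the second is $O(\vartheta^2)$. The coefficients in (18) sum to at most $5/3$. Thus $\max|\Delta_i|\le\frac16\max|\Delta_i|+O(\vartheta^2)$, where the maxima are over $i\le2\nu$. It follows that $\Delta_i=O(\vartheta^2)$, $v_i=1+O(\mu)$ and $\alpha_i=O(\vartheta)$.

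Substituting back into (19) gives $\ell_i=t^2\vartheta^2+O(\mu\vartheta^2)$. Summing (18) then gives
$$v_{i-1}v_i=1-\tfrac53t^2\vartheta^2i+O(\mu^2).$$
The same formula with $t=1$ holds for $v^*$. By (17),
$$\alpha_i=tz_i\vartheta\Big(1-\tfrac53(1-t^2)\vartheta^2i+O(\mu^2)\Big)+O(\nu^{-2}).$$
Since $\sum z_i=0$ and $\sum iz_i=-\nu^2$,
$$\theta_{2\nu}=t\mu^{3/2}\sqrt\nu\,\Big(\tfrac53(1-t^2)+O(\mu)\Big)+O(1/\nu).$$
For small $\mu_0$ and $t<3/4$, the bracket is at least $1/2$. The closing line requires $|\theta_{2\nu}|\le\gamma$. So $t$ is at most a constant multiple of $\mu_0^{-3/2}\nu^{-1/2}$. ∎

### B. Mixed R/X Ratios

By decreasing $\varphi$ slightly while keeping $\beta>\beta'$, we may assume that $\tau$ is rational. Implied constants may now depend on $\delta,\gamma,\varphi,\beta'$, but not on $\nu$.

*Construction.* Take two paths $0,1,2$ and $0,1',2'$ of unit lines. Join buses $2$ and $2'$ by an *amplifier*, defined as follows.

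Its nodes are the pairs $(l,m)$ with $0\le l\le\nu$ and $m\in\mathbb Z/n_0\mathbb Z$. Node $(0,0)$ is bus $2$, and all other nodes $(0,m)$ are identified with bus $2'$. For $l<\nu$, join $(l,m)$ to $(l+1,m\pm1)$ by a line of admittance $\lambda^{-l}(1\pm j\tau)$, and merge parallel lines. Nodes with $l\ge1$ have no injection. The constants $n_0$ and $\lambda>1$ are chosen below. We have $d=2$ and $N=O(\lambda^\nu)$.

Fix a small rational $\zeta>0$, and put $v=1/(1+2\zeta^2)$ and $p=\zeta v^2$. Set
$$s^*_2=-s^*_{2'}=jp,\qquad s^*_1=-s^*_{1'}=-jp(1+1/v).$$
Take $V_1=\bar V_{1'}=v(1-j\zeta)$, and give every amplifier node the voltage $v$. Direct substitution shows that this solves (1), and (2) holds for small $\zeta$. Exchanging $V_1$ and $V_{1'}$ gives a feasible solution for $-s^*$.

*Gain of the amplifier.* Let $V$ be feasible for $ts^*$, and put $D=|V_2-V_{2'}|$. Define
$$\omega=\frac{2\pi}{n_0},\qquad b_\pm=\cos\omega\pm\tau\sin\omega,\qquad a_l=\frac1{n_0}\sum_mV_{(l,m)}e^{-j\omega m}.$$
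Then $|a_0|=D/n_0$ and $|a_\nu|\le2$. Kirchhoff's current law gives
$$\lambda(a_l-b_+a_{l-1})+(a_l-b_-a_{l+1})=0\quad(1\le l<\nu),\qquad a_\nu=b_+a_{\nu-1}.$$
Hence $a_l=r_la_{l-1}$, where
$$r_\nu=b_+,\qquad r_l=T(r_{l+1}),\qquad T(r)=\frac{\lambda b_+}{1+\lambda-b_-r}.$$
For large $n_0$ we have $b_\pm>0$ and $b_+b_-<1$. So $T$ is finite and increasing on $(0,b_+]$, and $T(b_+)<b_+$.

Choose $\lambda=e^\chi$ with $\chi=2\omega/\sin\varphi$. Since $\frac12\tau\sin\varphi\ge\beta>\beta'$, we have $\lambda^{\beta'}<b_+$ for large $n_0$. Taylor expansion gives
$$\lambda^{1-\beta'}b_++\lambda^{\beta'}b_--1-\lambda=\chi^2\Big[\tfrac12(1-2\beta')\tau\sin\varphi-\beta'(1-\beta')-\tfrac14\sin^2\varphi\Big]+O(\chi^3).$$
The bracket is strictly decreasing in $\beta'\in[0,1/2]$, and it vanishes at $\beta'=(1-\cos\varphi)/2=\beta$. The left side is therefore positive for large $n_0$, which is equivalent to $T(\lambda^{\beta'})>\lambda^{\beta'}$.

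Fix such an $n_0$, and perturb $\lambda$ to a rational number while keeping both strict inequalities. Then $T$ maps $[\lambda^{\beta'},b_+]$ into itself. So $r_l\ge\lambda^{\beta'}$ for all $l$, and
$$D\le2n_0\lambda^{-\beta'\nu}. \tag{20}$$

*Current in the amplifier.* The amplifier is a linear two-terminal network with some admittance $y$. Let $u$ be its potential under a unit terminal voltage. Then $\operatorname{Re}y=\sum c_{ik}|u_i-u_k|^2$, summed over its lines. Also, $y$ is the total current in the two amplifier lines at bus $2$, and each of these has $c_{ik}=1$. Hence $|y|\le\sec\varphi\sqrt{2|y|}$, that is, $|y|\le2\sec^2\varphi$. The terminal currents are therefore $O(D)$.

*Feasible multiples.* Write $W=V_2$. Equation (1) at bus $2$ gives $V_1=W-jtp/\bar W+O(D)$. Substituting this into (1) at bus $1$ gives
$$\bar W(W-1)+\frac{2t^2p^2}{|W|^2}-jtp\Big(\frac1W-\frac1v\Big)=O(D).$$
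The other path gives the same relation with $t$ replaced by $-t$. Subtracting and adding the two relations yields
$$t(W-v)=O(D),\qquad \bar W(W-1)+\frac{2t^2p^2}{|W|^2}=O(D).$$
Multiply the second estimate by $t$, and use the first to replace $W$ by $v$. Since $v(1-v)=2p^2/v^2=2\zeta^2v^2$, we obtain $t(1-t^2)=O(D)$. By (20), $0\le t<3/4$ implies $t=O(\lambda^{-\beta'\nu})$. ∎
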